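\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Information spectrum and optimal estimation for supCAR fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper determines how accurately a signal can be recovered from noisy lattice observations of a supCAR field on $\R^d$. The Fisher information of all signals is described by one function of frequency. For a Gaussian field it is the reciprocal of the spectral density. For a supCAR field with mixing exponent $\alpha$ and regular small jumps of index $\beta$, it is shown to have the exact order $\min(1,\|\bo\|^{d-2H})$, where $H=\min\bigl(d/2,(\alpha-d)/\beta-1\bigr)$, away from one critical line. Long-range dependence therefore slows down estimation only on one side of the line $\beta=2(\alpha-d)/(d+2)$, which appears neither in the covariance function nor in the known limit theorems. The optimal rates for the mean and for smooth trends are attained by a multiscale trimmed mean. Where the integrated field has a stable L\'evy limit, every linear estimator loses a power of the window size. For an arbitrary L\'evy measure with a finite second moment, the optimal rate for the mean is found up to a logarithmic factor.
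\end{abstract}

\noindent{\bf MSC2020:} 60G60, 60F05, 60G10, 62M40, 62G20.

\section{Introduction}

Superpositions of short-memory components, proposed by Barndorff-Nielsen \cite{BN}, are a standard way to model long-range dependence with non-Gaussian marginals in Ambit Stochastics \cite{BBV}. Donhauzer, Leonenko and Olenko \cite{DLO} applied this idea to the continuous autoregressive fields of Brockwell and Matsuda \cite{BM} and obtained the supCAR fields
\begin{equation}\label{supcar}
X(\by):=\int_0^\infty\!\!\int_{\R^d}g_\lambda(\by-\bu)\,\Lambda(d\bu,d\lambda),\qquad g_\lambda(\by):=-\frac{1}{2\lambda}e^{-\lambda\|\by\|}.
\end{equation}
They proved that the integral of $X$ over a growing window has four possible limits: Brownian motion, generalised Brownian motion, a stable process with dependent increments, and a stable L\'evy process. Related classifications are known for supOU processes \cite{GLT} and, most recently, for general causal mixed moving averages \cite{GM}.

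Such theorems are motivated by statistical inference, but they describe only one statistic, the sample mean. They do not say how much information the observations contain or whether the sample mean extracts it. For the classical long-memory models, the sample mean has the same rate as the best linear unbiased estimator \cite{Ad,Gi} and, for Gaussian data, as M-estimators \cite{Be}. For Gaussian and fractional ARIMA errors, the efficient rates in parametric regression are set by the spectral singularity \cite{Da,HTSC}. The same holds in nonparametric regression with Gaussian errors \cite{HH}.

This paper answers these questions for supCAR fields, and the answer is different. Suppose that $X$ is observed on $\Z^d$ with independent Gaussian measurement errors. By stationarity, the Fisher information of an additive signal $\vp$ equals $(2\pi)^{-d}\int|\widehat\vp|^2\iota$ for some function $\iota$, which will be called the information spectrum. Let the mixing density of $\lambda$ behave as $\lambda^{\alpha-1}$ at the origin. Let the small jumps of $\Lambda$ be of $\beta$-stable order, with $\beta=2$ if there is a Gaussian component. The main result, Theorem~\ref{th:main}, states that
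\[
\iota(\bo)\asymp
\begin{cases}
1, & \beta<\beta_*,\\
\|\bo\|^{d-2h}, & \beta>\beta_*,
\end{cases}
\qquad\text{where}\quad \beta_*:=\frac{2(\alpha-d)}{d+2},\quad h:=\frac{\alpha-d}{\beta}-1 .
\]
This gives the exact order of the Fisher information of every signal. For comparison, if $d+2<\alpha<2d+2$, the reciprocal of the spectral density has the order $\|\bo\|^{2d+2-\alpha}$ for every $\beta$. The two orders agree only for $\beta=2$. If $\beta<\beta_*$, the field hides signals no better than white noise does, however slowly its covariance decays.

The optimal rates of estimation follow. In three of the four scenarios of \cite{DLO}, the normalisation of the integrated field gives the best possible rate for the mean. In the stable L\'evy scenario it does not, and no linear estimator does. That scenario is divided by the line $\beta=\beta_*$. Below the line, a nonlinear average satisfies the central limit theorem with the classical normalisation $T^{d/2}$, even if $X$ has infinite variance. The paper also obtains minimax rates for smooth trends and, for symmetric fields, confidence intervals that do not require knowledge of the scenario.

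The proofs use two constructions. The first imitates a signal by changing the scales $\lambda$ of the jumps and corrects the error with a cascade of jumps of smaller scales. Each step is an integration by parts on the Poisson space, a technique going back to \cite{Bi,CP}. The second is an iterated trimmed mean. It resembles the remedian \cite{RB}, but the number of blocks changes with the level, so that the losses of efficiency stay bounded. It is analysed with good and bad blocks, as in renormalisation arguments for percolation. That jumps can disturb estimation much less than their variance suggests is known for high-frequency observations of L\'evy processes \cite{AJ}. Here a related effect occurs at large spatial scales. No mixing conditions are used.

Section~\ref{s:pre} contains the notation and assumptions. Section~\ref{s:inf} bounds the information from above. Section~\ref{s:lim} proves limit theorems for multiscale trimmed means, first for general stationary fields and then for supCAR fields. Section~\ref{s:opt} combines these results to find the information spectrum and the optimal rates. Section~\ref{s:con} lists the resulting scenarios and the questions that remain open.

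\section{Preliminaries}\label{s:pre}

Vectors are written in bold, and $\|\cdot\|$ and $\|\cdot\|_\infty$ are the Euclidean and maximum norms. The positive constants $C$ and $c$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We put $Q_T:=\{1,\dots,T\}^d$ and $\widehat\vp(\bo):=\int e^{-i(\bo,\by)}\vp(\by)d\by$. For functions on $\Z^d$ the integral is replaced by a sum. For a multi-index $\gamma$, $\Delta^\gamma$ is the corresponding product of unit forward differences.

Let $\Lambda$ be an independently scattered random measure \cite{RR} on $\R^d\times(0,\infty)$ with
\[
\log Ee^{is\Lambda(B)}=[Leb\times\pi](B)\Bigl(-\frac b2s^2+\int_\R(e^{isx}-1-isx)W(dx)\Bigr),
\]
where $b\ge0$, $W$ is a L\'evy measure and $\pi$ is a probability measure. Put $\beta:=2$ if $b>0$. Otherwise, let $\beta:=\inf\{\nu\ge0:\int_{|x|\le1}|x|^\nu W(dx)<\infty\}$ be the Blumenthal--Getoor index. The following conditions, which correspond to the setting of \cite[Section 4]{DLO}, hold throughout.

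\begin{assumption}\label{as}
The variance $v:=b+\int x^2W(dx)$ is finite. The measure $\pi$ has the density $p(\lambda)=l(1/\lambda)\lambda^{\alpha-1}$, where $\alpha>d+\max(1,\beta)$. The function $l$ varies slowly at infinity and is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.
\end{assumption}

There is then $\nu\in[1,2]$, equal to $2$ if $b>0$, such that $\int|x|^\nu W(dx)$ and $\iint|g_\lambda(\bu)|^\nu d\bu\,\pi(d\lambda)$ are finite. Hence \eqref{supcar} is well-defined. It is the sum of a Gaussian integral and a compensated integral with respect to a Poisson measure of intensity $W(dx)d\bu\,\pi(d\lambda)$. The observed noise is
\begin{equation}\label{Y}
Y(\bk):=X(\bk)+\sigma Z(\bk),\qquad\bk\in\Z^d,
\end{equation}
where the $Z(\bk)$ are independent standard normal variables, independent of $X$.

The size of the jumps is measured by the function, cf.\ \cite{Pr},
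\[
\Psi(t):=\frac b{t^2}+\int_\R\min\Bigl(1,\frac{x^2}{t^2}\Bigr)W(dx),\qquad t>0.
\]
It is continuous and non-increasing, while $t^2\Psi(t)$ is non-decreasing and at most $v$. For $r,T\ge1$ put
\[
n(r):=r^{d-\alpha}l(r),\qquad \rho(r):=r\sup\{t>0:\ n(r)\Psi(t)\ge1\},\qquad\sup\emptyset:=0,
\]
\begin{equation}\label{eps}
F(T):=\max\Bigl(1,\sup_{1\le r\le T}r^{d/2}\rho(r)\Bigr),\qquad \eps_T:=\sup_{R\ge T}R^{-d/2}F(R).
\end{equation}
One can think of $\rho(r)$ as the typical amplitude of the components of $X$ with $1/\lambda\approx r$. By \eqref{eps}, the function $T^{d/2}\eps_T$ is non-decreasing and at least $1$, and
\begin{equation}\label{rhoeps}
\rho(r)\le\eps_T\max(1,T/r)^{d/2}.
\end{equation}
As $\alpha-d>1$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
n(s)\ge c\,\frac rs\,n(r),\qquad 1\le s\le r.
\end{equation}

A number $\nu\in(0,\alpha-d)$ will be called admissible if $\Psi(t)\le Ct^{-\nu}$ for all $t>0$. If $\beta=2$, then $\nu=2$ is admissible. Otherwise, every $\nu\in(\beta,\min(2,\alpha-d))$ is. For an admissible $\nu$,
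\[
\rho(r)\le C\eta_\nu(r),\qquad\text{where}\quad\eta_\nu(r):=r\,n(r)^{1/\nu}.
\]
In particular, $\eps_T\to0$. With $\beta_*$ and $h$ as in the Introduction, two regimes will be distinguished.
\begin{itemize}
\item[(A)] $\beta<\beta_*$. Then $\eta_\nu(r)\le Cr^{-d/2-\kappa}$ for some admissible $\nu$ and some $\kappa>0$. Hence $F(T)\asymp1$ and $\eps_T\asymp T^{-d/2}$.
\item[(B)] $\beta>\beta_*$ and $\Psi(t)\asymp t^{-\beta}$ as $t\to0$. Then $\nu=\beta$ is admissible, $0<h<d/2$, and $\rho(r)\asymp\eta_\beta(r)$ for large $r$. Hence $\eps_T\asymp T^{-d/2}F(T)\asymp\eta_\beta(T)=T^{-h}l(T)^{1/\beta}$.
\end{itemize}
The condition on $\Psi$ in (B) holds if $b>0$, and also if $W(\{|x|>t\})\asymp t^{-\beta}$ as $t\to0$. We write $H:=d/2$ in (A) and $H:=h$ in (B).

For $\sigma>0$ define the score field $S(\bk):=\sigma^{-1}E[Z(\bk)\mid Y]$. It is stationary, and for $\vp\in\ell_2(\Z^d)$
\begin{equation}\label{Idef}
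I(\vp):=E\Bigl(\sum_{\bk}\vp(\bk)S(\bk)\Bigr)^2\le\sigma^{-2}\sum_{\bk}\vp(\bk)^2 .
\end{equation}
So $S$ has a bounded spectral density.

\begin{definition}
The \emph{information spectrum} of $Y$ is the even function $\iota$ on $[-\pi,\pi]^d$ such that $I(\vp)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\widehat\vp(\bo)|^2\iota(\bo)d\bo$ for all $\vp\in\ell_2(\Z^d)$.
\end{definition}

By martingale convergence, $I(\vp)$ is the limit of the Fisher informations about $\theta$ in the observations $\theta\vp(\bk)+Y(\bk)$, as the window increases to $\Z^d$. Let $G$ be a bounded Lipschitz function of finitely many coordinates, and put $\partial_\vp G:=\sum_{\bk}\vp(\bk)\partial_{\bk}G$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
E\,\partial_{\bk}G(Y)=E[S(\bk)G(Y)].
\end{equation}
Continuously differentiable functions of this kind are dense in $L_2$. Therefore, with $G$ ranging over them,
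\begin{equation}\label{var}
I(\vp)=\sup\bigl\{(E\,\partial_\vp G(Y))^2:\ EG(Y)^2\le1\bigr\}.
\end{equation}
Applying \eqref{var} to $G(\cdot+s\vp)$ with $|G|\le1$ and integrating over $s\in[0,1]$, one obtains for the total variation distance between the laws
\begin{equation}\label{tv}
d_{TV}(\vp+Y,Y)\le\sqrt{I(\vp)}.
\end{equation}

\section{Information inequality for supCAR fields}\label{s:inf}

This section bounds the information of an arbitrary signal from above. No regularity of $W$ is required. For a function $\vp$ on $\R^d$, let $I(\vp)$ refer to its restriction to $\Z^d$, and put
\[
\|\vp\|_{[r]}^2:=(2\pi)^{-d}\int_{\R^d}|\widehat\vp(\bo)|^2\bigl(1+(r\|\bo\|)^{d+4}\bigr)d\bo .
\]

\begin{theorem}\label{th:inf}
Let $\sigma>0$. There is $C$ such that for all $R\ge1$ and all real Schwartz functions $\vp$
\begin{equation}\label{infineq}
I(\vp)\le C\,\frac{\|\vp\|^2_{[R]}}{F(R)^2}.
\end{equation}
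Consequently, $\iota(\bo)\le CF(\lceil1/\|\bo\|\rceil)^{-2}$ for almost all $\bo$.
\end{theorem}

\begin{remark}
The measure $W$ may be purely atomic, so the sizes of the jumps cannot be perturbed. The proof perturbs their scales $\lambda$ instead.
\end{remark}

\begin{proof}
The second statement follows from the first. Taking $\widehat\vp$ supported in $(-\pi,\pi)^d$ gives $\iota(\bo)\le C(1+(R\|\bo\|)^{d+4})F(R)^{-2}$ almost everywhere, simultaneously for all integers $R$.

\emph{Step 1. Reductions.} The Sobolev inequality on unit cubes gives
\begin{equation}\label{sob}
\sum_{\bk}\vp(\bk)^2\le C\|\vp\|_{[1]}^2 .
\end{equation}
Thus $I(\vp)\le C\|\vp\|^2_{[R]}$ by \eqref{Idef}. Fix $r\ge1$ with $t:=\rho(r)/r>0$. Then $n(r)\Psi(t)=1$ and $t^2\le v\,n(r)\le C$. As the norms increase with $r$, it is enough to prove that, for $G$ as in \eqref{var},
\begin{equation}\label{goal}
(E\,\partial_\vp G(Y))^2\le C\,r^{-d-2}t^{-2}\|\vp\|^2_{[r]}\,EG(Y)^2,
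\end{equation}
where $C$ depends only on $d,\pi,\sigma$ and $v$. For bounded $r$ this has just been shown.

One may assume that $b=0$. Indeed, if $b>0$, replace $(b,W)$ by $(0,W+\frac12bk^2(\delta_{1/k}+\delta_{-1/k}))$ with $k\ge1/t$. This changes neither $v$ nor $\Psi(t)$. Since $\alpha>d+2$, the kernel is square integrable, and by dominated convergence the joint cumulant functions converge to the original ones as $k\to\infty$. Inequality \eqref{goal} passes to the limit.

\emph{Step 2. The cascade.} Constants $A\ge1$, $D\ge1$ and $K\ge A$ will be chosen in this order. Let $r\ge2K$ and $r_j:=2^{-j}r/K$, $j=0,\dots,m$, where $r_m\in[1,2)$. Let $W_0$ be the restriction of $W$ to the complement of a neighbourhood of zero, so small that
\[
\Psi_0:=\int\min(1,x^2/t^2)W_0(dx)\ge\frac1{2n(r)}.
\]
For $j<m$ and $z=(x,\bu,\lambda)$ put
\[
\Pi_j(dz):=\frac{D\,r_j^{1-d}}{\Psi_0}\,\mathbf 1_{(1/r_j,2/r_j)}(\lambda)\,W_0(dx)\,d\bu\,d\lambda .
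\]
The intervals $(1/r_j,2/r_j)$ are disjoint. On the $j$th of them, $p(\lambda)=\lambda^{d-1}n(1/\lambda)\ge cKr_j^{1-d}n(r)$ by \eqref{potter}. So $\sum_j\Pi_j\le W(dx)d\bu\,\pi(d\lambda)$ if $cK\ge2D$. Hence one can write
\[
Y(\bk)=\sum_{j<m}\ \sum_{z\in N_j}xg_\lambda(\bk-\bu)+\sigma Z(\bk)+Y'(\bk),
\]
where $N_j$ is a Poisson process of intensity $\Pi_j$, and $N_0,\dots,N_{m-1},Z,Y'$ are independent. The compensating constants are included in $Y'$.

We have $\partial_\lambda g_\lambda(\by)=\lambda^{-2}w(\lambda\by)$ with $w(\by):=\frac12(1+\|\by\|)e^{-\|\by\|}$. Differentiating $\widehat g_\lambda(\bo)=-c(\lambda^2+\|\bo\|^2)^{-(d+1)/2}$ gives $\widehat w(\bo)=c(1+\|\bo\|^2)^{-(d+3)/2}$. Choose a smooth $\chi\ge0$ with support in $(1,2)$ such that
\[
\Phi(\bo):=\int\chi(s)s^{-d-2}\widehat w(\bo/s)\,ds
\]
satisfies $\Phi(\bm0)=1$. Then $\Phi$ is continuous and $0<\Phi\le1$. Put $a(x):=x^{-1}\min(1,x^2/t^2)$, so that
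\begin{equation}\label{aprop}
\int xa\,dW_0=\Psi_0,\qquad\int(xa)^2dW_0\le\Psi_0,\qquad\int a^2dW_0\le\Psi_0/t^2 .
\end{equation}
Starting from $\vp_0:=\vp$, define
\begin{equation}\label{rec}
V_j(z):=\frac{a(x)\chi(r_j\lambda)\vp_j(\bu)}{Dr_j^2},\qquad
\vp_{j+1}:=\vp_j-\sum_{z\in N_j}V_j(z)\,x\,\partial_\lambda g_\lambda(\cdot-\bu).
\end{equation}
The functions $\vp_j$ and $V_j$ depend only on $N_0,\dots,N_{j-1}$. By induction $E\|\vp_j\|_{L_1}<\infty$, so the sums converge absolutely in all the norms used below.

\emph{Step 3. Decay of the errors.} Given $\vp_j$, the mean of the sum in \eqref{rec} has the Fourier transform $\Phi(r_j\bo)\widehat\vp_j(\bo)$. Choose $y_0>0$ such that $(1-\Phi(\bo))^2\le2^{-d-4}$ for $\|\bo\|\le y_0$, and then $A$ such that $(Ay_0/2)^{d+4}\ge2$. Considering $\|\bo\|\le y_0$ and $\|\bo\|>y_0$ separately, one gets
\[
(1-\Phi(\bo))^2\bigl(1+(A\|\bo\|/2)^{d+4}\bigr)\le\tfrac32\,2^{-d-4}\bigl(1+(A\|\bo\|)^{d+4}\bigr).
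\]
The function $\widehat w(\bo)^2\|\bo\|^{d+4}$ is integrable. Thus $\|\partial_\lambda g_\lambda\|^2_{[Ar_{j+1}]}\le C_Ar_j^{d+4}$ for $\lambda\in(1/r_j,2/r_j)$. Also, by \eqref{aprop},
\[
\int V_j^2x^2\,d\Pi_j\le CD^{-1}r_j^{-d-4}\|\vp_j\|_{L_2}^2 .
\]
A Poisson sum in a Hilbert space satisfies $E\|\sum f\|^2=\|\int f\,d\Pi_j\|^2+\int\|f\|^2d\Pi_j$. Hence
\[
E\|\vp_{j+1}\|^2_{[Ar_{j+1}]}\le\bigl(\tfrac32\,2^{-d-4}+C_A/D\bigr)E\|\vp_j\|^2_{[Ar_j]}.
\]
Choose $D$ so that the factor is at most $2^{-d-3}$. As $Ar_0\le r$,
\begin{equation}\label{decay}
E\|\vp_j\|^2_{[Ar_j]}\le2^{-j(d+3)}\|\vp\|^2_{[r]},\qquad 0\le j\le m.
\end{equation}

\emph{Step 4. Integration by parts.} Condition on everything except $N_j$ and apply Mecke's formula \cite[Theorem 4.1]{LP} twice:
\begin{align*}
E\,\partial_{\vp_j-\vp_{j+1}}G(Y)&=E\int V_j(z)\,\partial_\lambda\bigl[G(Y+xg_\lambda(\cdot-\bu))\bigr]\Pi_j(dz)\\
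&=-E\int\partial_\lambda V_j(z)\,G(Y+xg_\lambda(\cdot-\bu))\,\Pi_j(dz)=E[\zeta_jG(Y)],
\end{align*}
where $\zeta_j:=-\sum_{z\in N_j}\partial_\lambda V_j(z)$. There are no boundary terms, as $\chi$ has compact support in $(1,2)$. Since $\int\partial_\lambda V_j\,d\Pi_j=0$, it follows from \eqref{aprop} and \eqref{decay} that
\[
E\zeta_j^2=E\int(\partial_\lambda V_j)^2d\Pi_j\le Cr_j^{-d-2}t^{-2}E\|\vp_j\|_{L_2}^2\le C2^{-j}r^{-d-2}t^{-2}\|\vp\|^2_{[r]}.
\]
The last error $\vp_m$ is independent of $Z$. So $E\,\partial_{\vp_m}G(Y)=E[\zeta_mG(Y)]$ with $\zeta_m:=\sigma^{-1}\sum_{\bk}\vp_m(\bk)Z(\bk)$. By \eqref{sob}, \eqref{decay} and $t\le C$,
\[
E\zeta_m^2\le Cr^{-d-3}\|\vp\|^2_{[r]}\le Cr^{-d-2}t^{-2}\|\vp\|^2_{[r]}.
\]
Thus $E\,\partial_\vp G(Y)=\sum_{j\le m}E[\zeta_jG(Y)]$, and the Cauchy--Schwarz inequality yields \eqref{goal}.
\end{proof}

\section{Limit theorems for multiscale trimmed means}\label{s:lim}

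This section constructs a statistic whose fluctuations have the order $\eps_T$.

Let $T$ be a power of two and $L\ge0$ an integer. For $J\ge1$ put
\[
w_j:=\min(j,\,J+1-j+L),\qquad j=1,\dots,J,
\]
and let $n_j'$ be the least power of two that is at least $8w_j^5$. Take the largest $J$ with $\prod_jn_j'\le T$. Increasing $J$ by one adds one element to the multiset $\{w_j\}$, so $T/\prod_jn_j'=2^q$ with $q=O(\log J)$. Hence $q\le J/2$ for $T\ge T_0$, where $T_0$ does not depend on $L$. Doubling the last $q$ factors gives integers $n_j$ with
\[
8w_j^5\le n_j\le32w_j^5,\qquad n_1\cdots n_J=T.
\]
For each fixed $j$, $n_j$ does not depend on $T$ and $L$ once $T$ is large.

Put $R_0:=1$, $R_j:=n_1\cdots n_j$ and $m_j:=n_j^d$. The blocks of level $j$ are the cubes $R_j\bm i+Q_{R_j}$, $\bm i\in\Z^d$. Each of them consists of $m_j$ blocks of level $j-1$, called its children. Let $y$ be a real function on $\Z^d$. For a block of level $0$ set $M_{\{\bk\}}(y):=y(\bk)$. For any other block $B$, take the values $M_{B'}(y)$ of its children, delete the $2^d$ largest and the $2^d$ smallest, and let $M_B(y)$ be the average of the rest.

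The \emph{multiscale trimmed mean} is $M_T:=M_{Q_T}$. It is defined on other cubes of side $T$ by translation, and we put $M_1(y):=y(1,\dots,1)$. Whenever $M_T$ is used, $T$ is $1$ or a power of two not less than $T_0$. For other window sizes one passes to the largest such subcube, which affects the rates only by constants. Each $M_B$ is odd, non-decreasing in every argument, and satisfies $M_B(y+c)=M_B(y)+c$. Hence
\begin{equation}\label{lip}
|M_B(y)-M_B(y')|\le\max_B|y-y'|.
\end{equation}
Let $\mu_T$ be a median of $M_T(Y)$. If $Y$ is symmetric, which for \eqref{Y} holds when $W$ is symmetric, we take $\mu_T=0$.

The first result does not use infinite divisibility.

\begin{definition}\label{def:loc}
Let $\eta$ be a positive function. A random field $Y$ on $\Z^d$ is \emph{$\eta$-localisable} if there are fields $Y_R$, $R\in\mathbb N$, jointly strictly stationary with $Y$, such that:
\begin{itemize}
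\item[(i)] the restrictions of $(Y_1,\dots,Y_R)$ to any two sets at $\|\cdot\|_\infty$-distance greater than $R$ are independent;
\item[(ii)] for some $\nu>0$, $P(\max_{Q_R}|Y-Y_R|>s\eta(R))\le Cs^{-\nu}$ for all $R$ and $s>0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:gen}
Let $Y$ be $\eta$-localisable.
\begin{itemize}
\item[{\rm(i)}] There is $A>0$ such that, uniformly in $T$ and $L$,
\[
T^{d/2}(M_T(Y)-\mu_T)=O_P\Bigl(1+\sum_{j=1}^Jw_j^AR_j^{d/2}\eta(R_j)\Bigr).
\]
\item[{\rm(ii)}] If $\eta(R)\le CR^{-d/2-\kappa}$ with $\kappa>0$, and $L=L_T\to\infty$, then $T^{d/2}(M_T(Y)-\mu_T)\overset d\to N(0,\varsigma^2)$ for some $\varsigma\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $Y^{(0)}:=0$ and $Y^{(j)}:=Y_{R_j}$ for $j\ge1$. Fix a small $\delta>0$. Constants denoted by $C_\delta$ may depend on it.

\emph{Step 1. Good blocks.} Let $\tau_1:=C_\delta$ and $\tau_j:=C_\delta m_j^{3/\nu}(\eta(R_{j-1})+\eta(R_j))$ for $j\ge2$. If $C_\delta$ is large, then every block $B$ of level $j$ satisfies
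\[
P\bigl(\max_B|Y^{(j)}-Y^{(j-1)}|>\tau_j\bigr)\le\delta m_j^{-2}.
\]
For $j=1$ this holds because $R_1\le32$. For $j\ge2$ it follows from Definition~\ref{def:loc}(ii) and a union bound over the children.

Call all blocks of level $0$ good. Call a block $B$ of level $j\ge1$ good if $\max_B|Y^{(j)}-Y^{(j-1)}|\le\tau_j$ and at most $2^d$ of its children are bad. Let $p_j$ be the probability that it is bad. Among more than $2^d$ children there are two non-adjacent ones, and their states are independent. So $p_j\le\delta m_j^{-2}+m_j^2p_{j-1}^2$. As $p_0=0$ and $m_j\le Cm_{j-1}$ for $j\ge2$, induction gives $p_j\le2\delta m_j^{-2}$ for all small $\delta$.

\emph{Step 2. Linearisation.} Suppose that $v_i=u_i$ for all but at most $k$ of the indices $i=1,\dots,m$, where $m>2k$. Let $\widetilde v$ be the mean of the $v_i$ after the $k$ largest and the $k$ smallest are deleted. Then
\begin{equation}\label{trim}
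\Bigl|\widetilde v-\frac1m\sum_iu_i\Bigr|\le\frac{6k}m\,u^*,\qquad u^*:=\max_i|u_i| .
\end{equation}
Indeed, all retained $v_i$ lie in $[-u^*,u^*]$. So their sum $(m-2k)\widetilde v$ differs from $\sum_iu_i$ by at most $4ku^*$, and from $m\widetilde v$ by at most $2ku^*$.

We now define constants $c_j$ and bounded centred variables $U_B$ such that
\begin{equation}\label{sur}
M_B(Y^{(j)})=c_j+U_B\quad\text{whenever $B$ is a good block of level $j$.}
\end{equation}
At level $0$ put $c_0:=0$ and $U_B:=0$. For $B$ of level $j\ge1$, let $\overline U_B$ be the average of $U_{B'}$ over all its children, and set
\[
\xi_B:=\bigl(M_B(Y^{(j)})-c_{j-1}-\overline U_B\bigr)\mathbf 1\{B\text{ is good}\},
\]
\[
D_B:=\xi_B-E\xi_B,\qquad U_B:=\overline U_B+D_B,\qquad c_j:=c_{j-1}+E\xi_B.
\]
Then \eqref{sur} holds. By \eqref{lip} and \eqref{trim}, $|\xi_B|\le\tau_j+Cm_j^{-1}\max_{B'}|U_{B'}|$.

Put $u_j:=R_j^{d/2}\|U_B\|_4$, where $\|\cdot\|_4$ is the norm in $L_4(P)$. Since $\|\max_{B'}|U_{B'}|\|_4\le m_j^{1/4}\|U_{B'}\|_4$,
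\begin{equation}\label{D4}
R_j^{d/2}\|D_B\|_4\le2R_j^{d/2}\tau_j+Cm_j^{-1/4}u_{j-1}.
\end{equation}
By construction $U_B=\sum_{i=1}^j\overline D_{B,i}$, where $\overline D_{B,i}$ is the average of $D_{B'}$ over the blocks $B'\subset B$ of level $i$. These $D_{B'}$ are centred and identically distributed. The parities of the block indices divide them into $2^d$ families of independent variables. Hence
\begin{equation}\label{avg}
\|\overline D_{B,i}\|_4\le C(R_i/R_j)^{d/2}\|D_{B'}\|_4,
\end{equation}
and $u_j\le C\sum_{i\le j}(R_i^{d/2}\tau_i+m_i^{-1/4}u_{i-1})$. The sequence $(w_i)$ takes each value at most twice, so $\sum_im_i^{-1/4}\le2\sum_{w\ge1}w^{-5/4}<\infty$. The discrete Gronwall inequality gives
\begin{equation}\label{gron}
\max_{j\le J}u_j\le C\sum_{i\le J}R_i^{d/2}\tau_i\le C_\delta\Bigl(1+\sum_{i\le J}w_i^AR_i^{d/2}\eta(R_i)\Bigr),
\end{equation}
where $A$ depends only on $d$ and $\nu$.

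By \eqref{lip} and \eqref{sur}, with probability at least $1-3\delta$,
\begin{equation}\label{top}
|M_T(Y)-c_J-U_{Q_T}|\le\max_{Q_T}|Y-Y_T|\le C_\delta\eta(T).
\end{equation}
Together with \eqref{gron} and Markov's inequality, this shows that $T^{d/2}|M_T(Y)-c_J|$ is at most $C_\delta$ times the bound in (i), with probability at least $1-4\delta$. For $\delta<1/8$ the median $\mu_T$ lies within the same distance of $c_J$. This proves (i).

\emph{Step 3. The central limit theorem.} As $w_j\le j$ and $R_j\ge8^j$, the terms $R_j^{d/2}\tau_j$ are now dominated by a summable sequence that does not depend on $T$. In particular, the $u_j$ are bounded. Let $\overline U_i$ be the average of $U_B$ over the blocks $B\subset Q_T$ of level $i$. By \eqref{D4} and \eqref{avg},
\[
T^{d/2}\|U_{Q_T}-\overline U_i\|_4\le C_\delta\Bigl(\sum_{j>i}R_j^{d/2}\tau_j+\sum_{w>\min(i,L)}w^{-5/4}\Bigr).
\]
The right-hand side tends to $0$ when first $T\to\infty$ and then $i\to\infty$. For fixed $i$ and large $T$, the variables $U_B$ of level $i$ form a bounded stationary $1$-dependent field whose law does not depend on $T$. So $T^{d/2}\overline U_i$ has a centred normal limit, and its variance converges \cite{Ro}. Consequently, $T^{d/2}U_{Q_T}\overset d\to N(0,\varsigma_\delta^2)$ for some $\varsigma_\delta\ge0$.

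By (i), the variables $T^{d/2}(M_T(Y)-\mu_T)$ are tight. By \eqref{top}, each of their subsequential limit laws is within the L\'evy--Prokhorov distance $3\delta$ of a translate of $N(0,\varsigma_\delta^2)$. Let $\delta\to0$. It follows that every such law is normal with the same variance $\varsigma^2=\lim_{\delta\to0}\varsigma_\delta^2$. It has the median $0$ and is therefore centred.
\end{proof}

We return to the field \eqref{Y}. Let $\psi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $\|\by\|\le1/4$ and to $0$ for $\|\by\|\ge1/2$. Let $X_R$ be given by \eqref{supcar} with the kernel $\psi(\by/R)g_\lambda(\by)$. Put
\[
Y_R:=X_R+\sigma Z+\operatorname{med}\bigl(X(\bm0)-X_R(\bm0)\bigr).
\]
These fields satisfy Definition~\ref{def:loc}(i).

\begin{proposition}\label{pr:loc}
Let $\sigma\ge0$.
\begin{itemize}
\item[{\rm(i)}] If $\nu$ is admissible and $|\gamma|$ is zero or odd, then
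\[
P\Bigl(\max_{Q_R}R^{|\gamma|}|\Delta^\gamma(Y-Y_R)|>s\eta_\nu(R)\Bigr)\le C_\gamma s^{-\nu},\qquad R\in\mathbb N,\ s>0.
\]
In particular, $Y$ is $\eta_\nu$-localisable.
\item[{\rm(ii)}] For some $A>0$, $Y$ is $\eta$-localisable with $\eta(R)=\eps_R(1+\log R)^A$.
\end{itemize}
\end{proposition}

\begin{proof}
The kernel $k_\lambda:=(1-\psi(\cdot/R))g_\lambda$ of $X-X_R$ is smooth. Its derivatives of order $i$ are bounded by $C_iR^{-i}\lambda^{-1}e^{-\lambda\|\by\|/2}\mathbf 1\{\|\by\|\ge R/4\}$. If $\|\by\|\le CR$ and $\|\by-\bu\|\ge R/4$, then $\|\by-\bu\|\ge c(R+\|\bu\|)$. Hence, in the Sobolev space $H^d([0,1]^d)$, the function $\by\mapsto R^{|\gamma|}(\Delta^\gamma k_\lambda)(R\by-\bu)$ has a norm of at most
\[
a_\lambda(\bu):=C\lambda^{-1}e^{-c\lambda(R+\|\bu\|)} .
\]
For $\tau>0$ put $\Theta:=\iint\Psi(\tau/a_\lambda(\bu))\,d\bu\,\pi(d\lambda)$. The probability that there is a jump with $|x|a_\lambda(\bu)>\tau$ is at most $\Theta$. The Gaussian part and the remaining compensated jumps contribute a random element of $H^d([0,1]^d)$ whose second moment is at most $\tau^2\Theta$. This space embeds in $C([0,1]^d)$. So, with probability at least $1-C\Theta$, the field $\xi:=R^{|\gamma|}\Delta^\gamma(Y-Y_R)$ is within $\tau$ of a deterministic function on $Q_R$.

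Each $\xi(\bk)$ has the median $0$. For $\gamma=0$ this holds by the definition of $Y_R$. For odd $|\gamma|$, $\xi(\bk)$ is symmetric, because $X-X_R$ is stationary and its law is invariant under $\by\mapsto-\by$. Thus, if $C\Theta<1/2$, the deterministic function is bounded by $\tau$. After enlarging $C$, one has in all cases
\begin{equation}\label{theta}
P\bigl(\max_{Q_R}|\xi|>2\tau\bigr)\le C\Theta.
\end{equation}
For an admissible $\nu$,
\begin{equation}\label{crude}
\Psi(\tau/a_\lambda(\bu))\le C\tau^{-\nu}\lambda^{-\nu}e^{-c\nu\lambda(R+\|\bu\|)}.
\end{equation}
As $\nu<\alpha-d$, Karamata's theorem \cite[Theorem 1.7.1]{BGT} gives
\[
\Theta\le C\tau^{-\nu}\int_0^\infty\lambda^{-\nu-d}e^{-c\nu\lambda R}\pi(d\lambda)\le C\tau^{-\nu}R^\nu n(R).
\]
This proves (i).

For (ii), let $\gamma=0$ and $\ell:=A_1(1+\log R)$ with a large constant $A_1$. Take $\tau:=K(K\ell)^{d/2}\eps_R$ with $K\ge1$. By \eqref{theta}, it is enough to show that
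\begin{equation}\label{theta2}
\Theta\le C\ell^{d+1}K^{-\min(1,\nu)}.
\end{equation}
If $K\ell>R$, then $\tau\ge K$, and \eqref{theta2} follows from \eqref{crude}. Let $K\ell\le R$. As $\tau\ge KR^{-d/2}$, estimate \eqref{crude} shows that, for large $A_1$, the regions $\{\lambda<R^{-A_1}\}$ and $\{\lambda(R+\|\bu\|)>\ell\}$ contribute at most $CK^{-\nu}$ to $\Theta$.

In the remaining region, $r:=1/\lambda$ belongs to $[R/\ell,R^{A_1}]$ and $\|\bu\|\le\ell r$. There $r/K\ge1$, and \eqref{rhoeps} gives $\rho(r/K)\le\tau/K$. Hence $n(r/K)\Psi(\tau/r)\le1$, and $n(r)\Psi(\tau/r)\le C/K$ by \eqref{potter}. Since $t^2\Psi(t)$ is non-decreasing, $\Psi(\tau/a_\lambda(\bu))\le C\Psi(\tau/r)$. So this region contributes at most
\[
C\ell^d\int_{R/\ell}^{R^{A_1}}n(r)\Psi(\tau/r)\frac{dr}r\le C\ell^{d+1}/K,
\]
which gives \eqref{theta2}.
\end{proof}

\begin{theorem}\label{th:lim}
Let $Y$ be given by \eqref{Y} with $\sigma\ge0$.
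\begin{itemize}
\item[{\rm(i)}] For some $A>0$ and any $L$, $M_T(Y)-\mu_T=O_P(\eps_T(1+\log T)^A)$.
\item[{\rm(ii)}] In the regimes {\rm(A)} and {\rm(B)}, with $L=0$, $M_T(Y)-\mu_T=O_P(\eps_T)$.
\item[{\rm(iii)}] In the regime {\rm(A)}, with $L\to\infty$, $T^{d/2}(M_T(Y)-\mu_T)\overset d\to N(0,\varsigma^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:gen} and Proposition~\ref{pr:loc}. For (i), use that $R^{d/2}\eps_R$ is non-decreasing and $w_j\le J\le\log T$. In (A), the sum in Theorem~\ref{th:gen}(i) is at most $C\sum_jj^A8^{-\kappa j}$, and Theorem~\ref{th:gen}(ii) applies. In (B), the function $R^{d/2}\eta_\beta(R)$ varies regularly with a positive index, and $T/R_j\ge8^{J-j}$. So, for some $\kappa'>0$, the sum is at most
\[
CT^{d/2}\eta_\beta(T)\sum_{j\le J}(J+1-j)^A8^{-\kappa'(J-j)}\le CT^{d/2}\eps_T.\qedhere
\]
\end{proof}

\section{Information spectrum and optimal estimation}\label{s:opt}

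In this section $\sigma>0$, and $L=0$ unless stated otherwise. The following theorem is the main result of the paper.

\begin{theorem}\label{th:main}
For almost all $\bo\in[-\pi,\pi]^d$,
\[
\iota(\bo)\asymp
\begin{cases}
1&\text{in the regime {\rm(A)}},\\
\|\bo\|^{d-2h}\,l(1/\|\bo\|)^{-2/\beta}&\text{in the regime {\rm(B)}}.
\end{cases}
\]
\end{theorem}

\begin{remark}
Thus, uniformly in $\vp\in\ell_2(\Z^d)$, the Fisher information $I(\vp)$ is comparable to that under a Gaussian noise. In (A) this noise is white. In (B) it has the spectral density $\|\bo\|^{2h-d}l(1/\|\bo\|)^{2/\beta}$, which for $\beta<2$ is not of the order of the spectral density of $Y$. The field $Y$ need not even have a finite variance.
\end{remark}

\begin{proof}
The upper bound follows from Theorem~\ref{th:inf}. For the lower bound, assume by symmetry that $|\omega_1|=\|\bo\|_\infty$. Then $R:=\lceil1/|\omega_1|\rceil$ satisfies
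\begin{equation}\label{band}
1\le R|\omega_1|=R\|\bo\|_\infty\le\pi .
\end{equation}
It is enough to show that $\iota\ge cR^{-d}\eps_R^{-2}$ almost everywhere on the set \eqref{band}, for every $R\in\mathbb N$. We construct a local statistic that responds to these frequencies and has summable covariances.

\emph{Step 1. A statistic that ignores polynomials.} Let $\nu$ be the admissible number specified in (A) or (B), and put $\nu':=\min(\nu,1/2)$. Fix an even $q$ with $\nu'(q+1)>d$. Let $\mathcal P$ be the space of polynomials of degree at most $q$ in each variable. Put
\[
\mathcal N:=\{0,R,\dots,qR\}^d,\qquad\bx_*:=((q+1)R,0,\dots,0),\qquad\Omega:=[0,(q+2)R]^d,
\]
and $\|P\|:=\max_{\mathcal N}|P|$ for $P\in\mathcal P$. By scaling and the equivalence of norms,
\begin{equation}\label{markov}
\sup_\Omega(|P|+R\|\nabla P\|)\le C\|P\|.
\end{equation}
Let $K$ be a large constant, and let $T_1$ be the largest integer not exceeding $1+R/K$ for which $M_{T_1}$ is defined. Then $T_1\asymp R$. For $\bx\in\mathcal N\cup\{\bx_*\}$, let $M^{\bx}(y)$ be the multiscale trimmed mean of $y$ over $\bx+\{0,\dots,T_1-1\}^d$, minus $\mu_{T_1}$. These cubes lie in $\Omega$ and have diameters at most $\sqrt dR/K$.

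Given $y$, consider the map that sends $P\in\mathcal P$ to the polynomial with the values
\[
P(\bx)+M^{\bx}(y-P)=M^{\bx}\bigl(y-(P-P(\bx))\bigr),\qquad\bx\in\mathcal N.
\]
By \eqref{lip} and \eqref{markov}, it is $1$-Lipschitz in $y$ and, for large $K$, $\frac12$-Lipschitz in $P$. So there is a unique $P_y\in\mathcal P$ with $M^{\bx}(y-P_y)=0$ for all $\bx\in\mathcal N$. Moreover,
\[
\|P_y-P_{y'}\|\le2\max_{\Omega\cap\Z^d}|y-y'|,\qquad\|P_y\|\le2\max_{\bx\in\mathcal N}|M^{\bx}(y)|,\qquad P_{y+P}=P_y+P .
\]
Hence $U(y):=M^{\bx_*}(y-P_y)$ is $C$-Lipschitz in the maximum norm and does not change when an element of $\mathcal P$ is added to $y$. By Theorem~\ref{th:lim}(ii), there is $A$, independent of $R$, such that $P(|U(Y)|<A\eps_R)\ge1/2$. Put
\[
G:=\max(-A\eps_R,\min(U,A\eps_R)).
\]

\emph{Step 2. The response.} Let $\vp(\by)$ be $\cos(\bo,\by)$ or $\sin(\bo,\by)$, with $\bo$ as in \eqref{band}. For $s\ne0$ put $P':=(P_{y+s\vp}-P_y)/s$, so that $\|P'\|\le2$. The function $\vp-P'$ oscillates by $O(1/K)$ on each of the small cubes. Therefore
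\[
M^{\bx}(y+s\vp-P_{y+s\vp})-M^{\bx}(y-P_y)=s\bigl(\vp(\bx)-P'(\bx)+O(1/K)\bigr),
\]
where the constant in $O(\cdot)$ depends only on $d$ and $q$. For $\bx\in\mathcal N$ the left-hand side is zero, so $\vp-P'=O(1/K)$ on $\mathcal N$. For $\bx=\bx_*$ it equals $U(y+s\vp)-U(y)$.

Let $\mathcal D$ denote the difference of order $q+1$ with the step $R$ along the first axis, taken at the origin. It annihilates $P'$ and involves only $\bx_*$, with the coefficient $1$, and points of $\mathcal N$. Hence $\partial_\vp U=\mathcal D\vp+O(1/K)$ wherever $U$ is differentiable.

The restriction of $Y$ to $\Omega$ has a density, and $\nabla G=\mathbf 1\{|U|<A\eps_R\}\nabla U$ almost everywhere. Put $\varrho(\bk):=E\,\partial_{\bk}G(Y)$. Since $\mathcal De^{i(\bo,\cdot)}=(e^{iR\omega_1}-1)^{q+1}$, for a large enough $K$ one gets, on the set \eqref{band},
\begin{equation}\label{resp}
|\widehat\varrho(\bo)|\ge\tfrac12\bigl((2\sin\tfrac12)^{q+1}-C/K\bigr)\ge c .
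\end{equation}

\emph{Step 3. The covariances.} Put $G_{\bk}:=G(Y(\cdot+\bk))$. Let $\|\bk\|_\infty>4(q+3)R$ and $R':=\lfloor\|\bk\|_\infty/2\rfloor$. By Newton's interpolation formula, the distance from $Y-Y_{R'}$ to $\mathcal P$ on $\Omega\cap\Z^d$ is at most
\[
CR^{q+1}\max_{|\gamma|=q+1}\ \max_{\Omega\cap\Z^d}|\Delta^\gamma(Y-Y_{R'})|.
\]
In both regimes $\eta_\nu(R')\le C\eps_R$. As $q+1$ is odd, Proposition~\ref{pr:loc}(i) gives
\[
|G(Y)-G(Y_{R'})|\le C\eps_R\min\bigl(1,(R/R')^{q+1}\zeta\bigr),\qquad\text{where}\quad P(\zeta>s)\le Cs^{-\nu'},\ s>0.
\]
So $E|G(Y)-G(Y_{R'})|\le C\eps_R(R/R')^{\nu'(q+1)}$. The variables $G(Y_{R'})$ and $G(Y_{R'}(\cdot+\bk))$ are independent, and $|G|\le A\eps_R$. Thus, for all $\bk\in\Z^d$,
\[
|\operatorname{Cov}(G_{\bm0},G_{\bk})|\le C\eps_R^2(1+\|\bk\|/R)^{-\nu'(q+1)}.
\]
By the choice of $q$, the stationary field $(G_{\bk})$ has a spectral density $f_G\le CR^d\eps_R^2$.

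By \eqref{ibp}, the cross-spectral density of $(G_{\bk})$ and $(S(\bk))$ has the modulus $|\widehat\varrho|$. The spectral matrix is non-negative definite, so $|\widehat\varrho|^2\le f_G\,\iota$ almost everywhere. Together with \eqref{resp}, this completes the proof.
\end{proof}

Consider now the estimation of the mean $\theta$ from the observations $\theta+Y(\bk)$, $\bk\in Q_T$. Let $P_\theta$ denote their law.

\begin{theorem}\label{th:mean}
Under Assumption~\ref{as} alone, $d_{TV}(P_\theta,P_0)\le C|\theta|/\eps_T$. Hence there is $c>0$ such that every estimator $\widetilde\theta$, even one that uses $(b,W,\pi,\sigma)$, satisfies
\[
\max_{\theta\in\{0,\,2c\eps_T\}}P_\theta(|\widetilde\theta-\theta|\ge c\eps_T)\ge1/3 .
\]
The estimator $M_T(\theta+Y)-\mu_T$ attains the rate $\eps_T$ in the regimes {\rm(A)} and {\rm(B)}. In all other cases it attains this rate up to a power of $\log T$.
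\end{theorem}

\begin{remark}\label{rm:anti}
For symmetric $W$ the estimator uses no information about the model. Otherwise it uses only the constant $\mu_T$. Also, as $M_T(a+Y)=a+M_T(Y)$, the first statement gives, for any $L$,
\begin{equation}\label{anti}
P\bigl(x<M_T(Y)\le x+a\bigr)\le d_{TV}(P_a,P_0)\le Ca/\eps_T .
\end{equation}
In particular, $\varsigma>0$ in Theorem~\ref{th:lim}(iii) when $\sigma>0$.
\end{remark}

\begin{proof}
Let $\chi$ be a smooth compactly supported function equal to $1$ on $[0,1]^d$. For $R\ge T$, the function $\vp:=\theta\chi(\cdot/R)$ equals $\theta$ on $Q_T$, and $\|\vp\|_{[R]}=C|\theta|R^{d/2}$. By \eqref{tv} and \eqref{infineq}, $d_{TV}(P_\theta,P_0)\le C|\theta|R^{d/2}/F(R)$. Taking the infimum over $R\ge T$ gives the first statement. The second is Le Cam's two-point bound \cite[Theorem 2.2]{Ts}, and the rest is Theorem~\ref{th:lim}.
\end{proof}

The normalisations of the integrated field in \cite[Section 4]{DLO} are $T^{d/2}$ in the Brownian scenario, $(T^{3d+2-\alpha}l(T))^{1/2}$ in the generalised Brownian scenario, and $T^{d-h}l(T)^{1/\beta}$ in the stable scenario with dependent increments. Each of them has the order $T^d\eps_T$. In the stable L\'evy scenario, where $\beta<\alpha/(d+1)<2$, the sample mean has the rate $T^{-H_0}$ up to a slowly varying factor, with
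\[
H_0:=\frac{d(\alpha-d-1)}\alpha<\min(d/2,h).
\]
The next result shows that no choice of weights improves this exponent.

\begin{proposition}\label{pr:lin}
Let $W\ne0$ and $H_1>H_0$. For any deterministic weights $a=a_T$ on $Q_T$ with $\sum_{\bk}a(\bk)=1$,
\[
\sup_xP\Bigl(\Bigl|\sum_{\bk}a(\bk)Y(\bk)-x\Bigr|\le T^{-H_1}\Bigr)\to0,\qquad T\to\infty .
\]
\end{proposition}

\begin{proof}
Put $t:=T^{-H_1}$ and suppose that the probability stays bounded away from $0$ along a subsequence. An infinitely divisible law with the Gaussian variance $b'$ and the L\'evy measure $W'$ gives each interval of length $2t$ a probability of at most $C\bigl(b'/t^2+\int\min(1,x^2/t^2)W'(dx)\bigr)^{-1/2}$, see \cite[Chapter III]{Pe}.

Let $k_r$ be the probability density proportional to $e^{-\|\by\|/r}$, so that $g_{1/r}=-cr^{d+1}k_r$. Put $G_r(\bu):=\sum_{\bk}a(\bk)k_r(\bk-\bu)$. As $\int\min(1,x^2y^2)W(dx)\ge c\min(1,y^2)$, along the subsequence
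\[
\|a\|_{\ell_2}\le Ct,\qquad\iint\min\bigl(1,\lambda^{-2d-2}G_{1/\lambda}(\bu)^2/t^2\bigr)d\bu\,\pi(d\lambda)\le C.
\]
Fix $\delta\in(0,H_1-H_0)$, and let $m$ be the least integer with $2^m\ge T^{d/\alpha}$. For $0\le i\le m$, the set $\{2^i\le1/\lambda<2^{i+1}\}$ has $\pi$-measure at least $c2^{-i\alpha}T^{-\delta}$. So there is $r_i\in[2^i,2^{i+1})$ with
\begin{equation}\label{Vi}
\int\min\bigl(1,r_i^{2d+2}G_{r_i}^2/t^2\bigr)d\bu\le V_i:=C2^{i\alpha}T^\delta .
\end{equation}
Define $\Gamma_i(V):=\sup\{\int G_{r_i}f\,d\bu:\ |f|\le1,\ \|f\|_{L_1}\le V\}$.

For $r>r'$, the ratio
\[
\widehat k_r(\bo)/\widehat k_{r'}(\bo)=\bigl((1+r'^2\|\bo\|^2)/(1+r^2\|\bo\|^2)\bigr)^{(d+1)/2}
\]
is the characteristic function of a Gaussian scale mixture, because Gamma laws are self-decomposable. Thus $G_r$ is the convolution of $G_{r'}$ with a probability measure, and $\Gamma_{i+1}\le\Gamma_i$.

By \eqref{Vi}, the set $\{|G_{r_i}|>tr_i^{-d-1}\}$ has volume at most $V_i$, and outside it $G_{r_i}$ has an $L_2$-norm of at most $tr_i^{-d-1}V_i^{1/2}$. Splitting $f$ accordingly gives
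\[
\Gamma_{i+1}(V_{i+1})\le\Gamma_i(V_{i+1})\le\Gamma_i(V_i)+CtT^\delta2^{i(\alpha-d-1)}.
\]
Also $\Gamma_0(V_0)\le CV_0\|a\|_{\ell_2}\le CtT^\delta$. Summation yields $\Gamma_m(V_m)\le CT^{\delta+H_0-H_1}\to0$.

On the other hand, $V_m\ge(3T)^d$ for large $T$, $r_m\le4T^{d/\alpha}$ and $\|a\|_{\ell_1}\le CT^{d/2}$. Taking $f$ to be the indicator of $[-T,2T]^d$ gives $\Gamma_m(V_m)\ge1-CT^{d/2}e^{-cT/r_m}\to1$. This is a contradiction.
\end{proof}

\begin{example}
Let $d=2$, $b=0$ and $W(dx)=x^{-1}e^{-x}dx$ on $(0,\infty)$. Let $\pi$ be the Gamma law with the shape $\alpha=5$, the mixing measure of the long-range dependent example in \cite{DLO}. The covariance decays as $\|\by\|^{-1}$. For a Gaussian supCAR field with this covariance, the optimal rate for the mean is $T^{-1/2}$. For the Gamma-driven field, no linear estimator has a rate exponent above $H_0=4/5$. However, $\beta=0$, so the multiscale trimmed mean with $L\to\infty$ is asymptotically normal with the rate $T^{-1}$. This is the rate for $T^2$ independent observations.
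\end{example}

The same methods give the rates for trends. Let $\Sigma_s$, $s>0$, be the class of functions on $[0,1]^d$ whose derivatives of order $\lceil s\rceil-1$ are H\"older continuous with the exponent $s-\lceil s\rceil+1$ and the constant $1$. Suppose that $f(\bk/T)+Y(\bk)$, $\bk\in Q_T$, are observed. Let $T_1$ be the least power of two with $(T_1/T)^s\ge\eps_{T_1}$, and put $\delta_T:=(T_1/T)^s$. In (A) and (B) one has $T_1\to\infty$, $T_1/T\to0$ and
\[
\delta_T\asymp\eps_{T_1},\qquad\delta_T=T^{-sH/(s+H)+o(1)} .
\]

\begin{theorem}\label{th:reg}
In the regimes {\rm(A)} and {\rm(B)}, $\delta_T$ is the minimax rate for $f(\by_0)$, $\by_0\in(0,1)^d$. Namely, for some $c>0$ and all large $T$, every estimator $\widetilde f$ satisfies
\[
\sup_{f\in\Sigma_s}P(|\widetilde f-f(\by_0)|\ge c\delta_T)\ge1/3,
\]
and there is an estimator with the error $O_P(\delta_T)$, uniformly in $f\in\Sigma_s$.
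\end{theorem}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $\chi(\bm0)=1$. For small $c$, the function $f_1(\by):=2c\delta_T\chi((\by-\by_0)T/T_1)$ belongs to $\Sigma_s$. By \eqref{tv} and \eqref{infineq} with $R=T_1$, the laws of the data under $f_1$ and under $0$ are at a distance of at most $Cc\,\delta_TT_1^{d/2}/F(T_1)\le C'c$. The two-point bound gives the first statement.

For the second, take a lattice cube $Q\subset Q_T$ of side $T_1$ whose convex hull $\overline Q$ contains $T\by_0$. Divide it into $q^d$ equal cubes $B$. Here $q$ is a fixed power of two, so large that every polynomial $P$ of degree less than $s$ oscillates on each $B$ by at most $\frac12\max_Q|P|$. This is possible for large $T$ by the equivalence of norms, which also gives $\sup_{\overline Q}|P|\le C\max_Q|P|$. Let $\widetilde P$ minimise, over such polynomials,
\[
\mathcal C(P):=\max_B\bigl|M_B\bigl(f(\cdot/T)+Y-P\bigr)-\mu_{T_1/q}\bigr|.
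\]
Let $P_0$ be the Taylor polynomial of $f(\cdot/T)$ at $T\by_0$. By \eqref{lip} and Theorem~\ref{th:lim}(ii),
\[
\mathcal C(P_0)\le\zeta:=\max_B|M_B(Y)-\mu_{T_1/q}|+C\delta_T=O_P(\delta_T).
\]
If $D:=\max_Q|P-P_0|$, then on some $B$ the difference $P-P_0$ has a constant sign and a modulus of at least $D/2$. As $M_B$ is monotone, $\mathcal C(P)\ge D/2-\zeta$. So the minimum is attained, and $\max_Q|\widetilde P-P_0|\le4\zeta$. The estimator $\widetilde P(T\by_0)$ has the required error.
\end{proof}

The last result gives confidence intervals. It uses the convex hull device of \cite{KBW}, introduced there for independent data.

\begin{corollary}\label{co:ci}
Let $W$ be symmetric, and let {\rm(A)} or {\rm(B)} hold. Fix $q\ge2$, and let $T_1$ be any powers of two with $T_1\to\infty$ and $T_1/T\to0$. Let $B_1,\dots,B_q\subset Q_T$ be cubes of side $T_1$ at mutual $\|\cdot\|_\infty$-distances greater than $R:=\lfloor T/(2q)\rfloor$. Then the interval
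\[
\bigl[\min_iM_{B_i}(\theta+Y),\ \max_iM_{B_i}(\theta+Y)\bigr]
\]
has the length $O_P(\eps_{T_1})$ and contains $\theta$ with a probability tending to $1-2^{1-q}$.
\end{corollary}

\begin{proof}
The length is given by Theorem~\ref{th:lim}(ii). Each $M_{B_i}(Y)$ is symmetric and, by \eqref{anti}, has no atoms. The variables $M_{B_i}(Y_R)$ are independent. They differ from $M_{B_i}(Y)$ by $O_P(\eta_\nu(R))=o_P(\eps_{T_1})$, where $\nu$ is specified in (A) or (B). By \eqref{anti}, the two families have the same signs with a probability tending to $1$. So the signs of the $M_{B_i}(Y)$ are asymptotically independent and fair. The interval misses $\theta$ exactly when all these signs coincide.
\end{proof}

As $T/T_1$ may grow arbitrarily slowly, the length is optimal up to an arbitrarily slowly growing factor.

\section{Conclusions and future work}\label{s:con}

The paper showed that the accuracy of estimation in supCAR noise is governed by the information spectrum, and found its order. With measurement errors present, the scenarios are as follows.
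\begin{itemize}
\item[-] If $\beta<2(\alpha-d)/(d+2)$, the information of every signal has the same order as in white noise. The mean is estimated with the rate $T^{-d/2}$ and a Gaussian limit (Theorems~\ref{th:lim} and~\ref{th:main}).
\item[-] If $\beta>2(\alpha-d)/(d+2)$ and $\Psi(t)\asymp t^{-\beta}$ as $t\to0$, the information spectrum vanishes at the origin with the exponent $d-2h$. The optimal rate for the mean is $T^{-h}l(T)^{1/\beta}$ (Theorems~\ref{th:main} and~\ref{th:mean}).
\item[-] If the integrated field has a stable L\'evy limit, the optimal rate requires nonlinear estimators (Proposition~\ref{pr:lin}).
\end{itemize}

Several questions remain open. On the critical line, and above it for irregular L\'evy measures, the optimal rate for the mean is obtained only up to a power of $\log T$. The sharp constants are not identified, nor is a limit law of $M_T$ in the regime (B). The lower bounds for the risk use the measurement errors, and it would be interesting to know when they persist for $\sigma=0$. Finally, Theorem~\ref{th:gen} does not depend on the supCAR kernel, and the proof of Theorem~\ref{th:inf} uses mainly its dilation structure. This suggests studying the information spectrum for the mixed moving averages of \cite{GM}.

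\begin{thebibliography}{99}\small
\bibitem{Ad} Adenstedt, R.K.: On large-sample estimation for the mean of a stationary random sequence. \emph{Ann. Statist.} \textbf{2} (1974), 1095--1107.
\bibitem{AJ} A\"it-Sahalia, Y. and Jacod, J.: Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} \textbf{76} (2008), 727--761.
\bibitem{BN} Barndorff-Nielsen, O.E.: Superposition of Ornstein--Uhlenbeck type processes. \emph{Theory Probab. Appl.} \textbf{45} (2001), 175--194.
\bibitem{BBV} Barndorff-Nielsen, O.E., Benth, F.E. and Veraart, A.E.D.: \emph{Ambit Stochastics}. Springer, 2018.
\bibitem{Be} Beran, J.: M estimators of location for Gaussian and related processes with slowly decaying serial correlations. \emph{J. Amer. Statist. Assoc.} \textbf{86} (1991), 704--708.
\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L.: \emph{Regular Variation}. Cambridge University Press, 1989.
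\bibitem{Bi} Bismut, J.-M.: Calcul des variations stochastique et processus de sauts. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{63} (1983), 147--235.
\bibitem{BM} Brockwell, P.J. and Matsuda, Y.: Continuous auto-regressive moving average random fields on $\R^n$. \emph{J. R. Stat. Soc. Ser. B} \textbf{79} (2017), 833--857.
\bibitem{CP} Carlen, E.A. and Pardoux, \'E.: Differential calculus and integration by parts on Poisson space. In: \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}, Kluwer, 1990, 63--73.
\bibitem{Da} Dahlhaus, R.: Efficient location and regression estimation for long range dependent regression models. \emph{Ann. Statist.} \textbf{23} (1995), 1029--1047.
\bibitem{DLO} Donhauzer, I., Leonenko, N. and Olenko, A.: Construction and limit theorems for supCAR fields. arXiv:2505.21195, 2025.
\bibitem{Gi} Ginovyan, M.S.: Asymptotic behavior of the variance of the BLUE for the mean of stationary processes. arXiv:2604.17705, 2026.
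\bibitem{GLT} Grahovac, D., Leonenko, N.N. and Taqqu, M.S.: Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes. \emph{Stochastic Process. Appl.} \textbf{129} (2019), 5113--5150.
\bibitem{GM} Grahovac, D. and Miki\'c, M.: Limit theorems for integrated mixed moving average processes. arXiv:2612.07117, 2026.
\bibitem{HH} Hall, P. and Hart, J.D.: Nonparametric regression with long-range dependence. \emph{Stochastic Process. Appl.} \textbf{36} (1990), 339--351.
\bibitem{HTSC} Hallin, M., Taniguchi, M., Serroukh, A. and Choy, K.: Local asymptotic normality for regression models with long-memory disturbance. \emph{Ann. Statist.} \textbf{27} (1999), 2054--2080.
\bibitem{KBW} Kuchibhotla, A.K., Balakrishnan, S. and Wasserman, L.: The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. Ser. B} \textbf{86} (2024), 586--622.
\bibitem{LP} Last, G. and Penrose, M.: \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
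\bibitem{Pe} Petrov, V.V.: \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Pr} Pruitt, W.E.: The growth of random walks and L\'evy processes. \emph{Ann. Probab.} \textbf{9} (1981), 948--956.
\bibitem{RR} Rajput, B.S. and Rosi\'nski, J.: Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} \textbf{82} (1989), 451--487.
\bibitem{Ro} Ros\'en, B.: A note on asymptotic normality of sums of higher-dimensionally indexed random variables. \emph{Ark. Mat.} \textbf{8} (1969), 33--43.
\bibitem{RB} Rousseeuw, P.J. and Bassett, G.W.: The remedian: a robust averaging method for large data sets. \emph{J. Amer. Statist. Assoc.} \textbf{85} (1990), 97--104.
\bibitem{Ts} Tsybakov, A.B.: \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\end{document}
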